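\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{example}{Example}
\newcommand{\M}{\mathcal M}
\newcommand{\spn}{\operatorname{span}}

\begin{document}

\title{\bf Identifiability of the Complier Average Causal Effect with Nonignorable Missing Outcomes and an Unknown Error Distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Participants in a randomized trial may depart from their assigned treatments, and whether their outcomes are recorded may depend on the outcomes themselves. For continuous outcomes and an unspecified missing data mechanism, earlier work identified the complier average causal effect by assuming a known exponential family and a one-to-one condition on its parameters. In this paper, we leave both the error distribution and the missing data mechanism unspecified. For homoskedastic outcomes, we show that three distinct group locations identify the effect and that two do not. For heteroskedastic outcomes with two-sided noncompliance, we show that the outcome distributions and the missing data mechanism are identifiable for almost all locations and scales, for every positive error density whose logarithm grows at most polynomially. Counterexamples show that both the exceptional set and two-sided noncompliance are needed. The response probability need not be monotone, smooth or bounded away from zero.

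\bigskip
\noindent{\bfseries Key Words:} Causal inference; Location-scale model; Mellin transform; Missing not at random; Noncompliance; Principal stratification.
\end{abstract}

\section{Introduction}

When the participants in a randomized trial do not all take their assigned treatments, a standard target of inference is the complier average causal effect ($CACE$). Angrist et al.\ (1996) identified it from complete data. Frangakis and Rubin (1999) allowed missing outcomes under latent ignorability. That assumption fails when patients drop out because of the outcome itself, which is called the outcome-dependent nonignorable (ODN) mechanism.

Under the ODN mechanism, Chen et al.\ (2009) identified $CACE$ for discrete outcomes. Zuo et al.\ (2024) classified the missing data mechanisms that permit nonparametric identification. Their result for the ODN mechanism covers outcomes with at most four categories. The closest work to ours is Chen et al.\ (2014), which treats continuous outcomes. Their Theorem 1 identifies $CACE$ if the outcome distributions belong to a known exponential family and a certain vector of contrasts is a one-to-one function of the parameters.

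Related results use a shadow variable, which is independent of the missing data indicator given the outcome. Tang et al.\ (2003) and Guo et al.\ (2023) left the missing data mechanism unspecified and used parametric outcome models. Beppu and Morikawa (2023) and Li, Qin and Liu (2023) allowed flexible outcome models and specified the form of the missing data mechanism. D'Haultf\oe uille (2010) left both unspecified under a completeness condition, and Li, Miao and Tchetgen Tchetgen (2023) replaced completeness by the solvability of an integral equation. Completeness cannot hold in our problem, because the outcome is continuous and there are at most four groups. Without completeness, Chen et al.\ (2026) derived bounds.

We show that three or four groups suffice when they share an \emph{unknown} error distribution. Theorem \ref{thm:loc} gives a necessary and sufficient condition in the location model. Theorem \ref{thm:ls}, our main result, gives identifiability at almost every parameter value in the location-scale model. These theorems remove normality from the homoskedastic and heteroskedastic models that Chen et al.\ (2014) fitted to their data, and neither theorem assumes a one-to-one condition. We also remove that condition for exponential families of order one and, almost everywhere, of order two.

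Section \ref{sec:not} gives the notation and assumptions. Section \ref{sec:id} states the results and counterexamples, and Section \ref{sec:dis} discusses their limits. The proofs are in the Appendices.

\section{Notation and Assumptions}\label{sec:not}

Let $Z$ and $D$ be the binary treatments assigned and received. Let $Y$ be the outcome, with $R=1$ if it is observed and $R=0$ otherwise. The potential values under assignment $z$ are $D(z)$, $Y(z)$ and $R(z)$. The compliance status $U$ is $a$, $c$ or $n$ when $\{D(1),D(0)\}$ is $(1,1)$, $(1,0)$ or $(0,0)$, with probabilities $\omega_a$, $\omega_c$ and $\omega_n$. The parameter of interest is
\[
CACE=E\{Y(1)-Y(0)\mid U=c\}.
\]
The first six assumptions are those of Chen et al.\ (2014), together with positivity of the assignment and response probabilities.

\begin{description}
\item[Assumption 1 (SUTVA):] Units do not interfere, and each treatment has one version.
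\item[Assumption 2 (Randomization):] $Z$ is independent of all potential values, and $0<P(Z=1)<1$.
\item[Assumption 3 (Monotonicity):] $D(1)\ge D(0)$.
\item[Assumption 4:] $\omega_c>0$.
\item[Assumption 5 (Compound exclusion restrictions):] Given $U=a$ or $U=n$, the distribution of $\{Y(z),R(z)\}$ does not depend on $z$.
\item[Assumption 6 (ODN):] $P(R=1\mid Y=y,Z,D,U)=\rho(y)$ for an unknown measurable function $\rho$ with values in $(0,1]$.
\end{description}

We use the word \emph{group} for the treated compliers ($1c$), the control compliers ($0c$) and, when present, the always-takers ($a$) and never-takers ($n$). There are three groups under one-sided noncompliance and four under two-sided noncompliance. Let $f_u$ be the density of $Y$ in group $u$. Identities between densities are understood almost everywhere. The next assumption replaces the exponential family.

\begin{description}
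\item[Assumption 7 (Common error distribution):] For unknown $\mu_u$ and $\sigma_u>0$,
\[
f_u(y)=\frac1{\sigma_u}f\left(\frac{y-\mu_u}{\sigma_u}\right),
\]
where $f$ is an unknown positive density on $\mathbb R$ with a finite mean, and $\ell=\log f$ is locally integrable.
\end{description}

Every continuous positive density with a finite mean is allowed. The \emph{homoskedastic model} has $\sigma_u=1$ for all $u$, and the \emph{heteroskedastic model} leaves the $\sigma_u$ free. A quantity is identifiable at a given member of a model if it has the same value at every member with the same observed data distribution.

\section{Semiparametric Identifiability}\label{sec:id}

The observed data give $\omega_a=P(D=1\mid Z=0)$ and $\omega_n=P(D=0\mid Z=1)$. Put $g_u=\rho f_u$. The subdensities of $(Y,D=d,R=1)$ given $Z=z$ are
\[
\omega_ag_a,\qquad \omega_ng_n,\qquad \omega_ag_a+\omega_cg_{1c},\qquad \omega_ng_n+\omega_cg_{0c}
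\]
for $(z,d)=(0,1),(1,0),(1,1),(0,0)$. Thus the observed distribution determines, and is determined by, the distribution of $(Z,D)$ and the functions $g_u$. In particular, the log ratios
\[
r_{uk}=\log(g_u/g_k)=\log(f_u/f_k)
\]
are identifiable. This cancellation of $\rho$ is also the starting point of Tang et al.\ (2003) and Chen et al.\ (2014).

Call a family $(\tilde f_u)$ in the model a \emph{competitor} of $(f_u)$ if, for a single function $v$,
\begin{equation}\label{eq:comp}
\log f_u-\log\tilde f_u=v\qquad\text{for all }u.
\end{equation}
Any family giving the same observed distribution is a competitor. Conversely, every competitor gives the same observed distribution for some missing data mechanisms, for instance $\rho=\frac12\min(1,e^{-v})$ and $\tilde\rho=\rho e^{v}$.

\subsection{Homoskedastic Outcomes}

In the homoskedastic model, $CACE=\mu_{1c}-\mu_{0c}$. Appendix A proves the following theorem.

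\begin{theorem}\label{thm:loc}
Under Assumptions 1 to 7, the following hold in the homoskedastic model for every $f$.
\begin{enumerate}
\item[(a)] The ordering of the $\mu_u$, including ties, is identifiable for every $\rho$.
\item[(b)] If the $\mu_u$ take at least three distinct values, then all their differences are identifiable for every $\rho$. Specifically, label three groups so that $\mu_1>\mu_2>\mu_3$. Then $(\mu_1-\mu_2,\mu_2-\mu_3)$ is the only pair of positive numbers $(p,q)$ satisfying
\begin{equation}\label{eq:ident}
\int_y^{y+q}r_{21}(x)\,dx=\int_{y-p}^{y}r_{32}(x)\,dx\qquad\text{for all }y.
\end{equation}
If $p/q$ is irrational, then all $f_u$ and $\rho$ are also identifiable.
\item[(c)] If the $\mu_u$ take exactly two values and $CACE\ne0$, then $CACE$ is not identifiable for some $\rho$.
\end{enumerate}
Hence $CACE$ is identifiable for every $\rho$ if and only if it is zero or there are at least three distinct locations.
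\end{theorem}

The theorem covers one-sided noncompliance. Since (\ref{eq:ident}) involves only three groups, it also identifies $CACE$ when the two complier groups and one other group follow the model with distinct locations, and the fourth group is unrestricted.

\subsection{Heteroskedastic Outcomes}

We now allow the treatment and the compliance status to change the scale as well. Call a function $h$ \emph{tempered} if $\int_{-M}^M|h(x)|\,dx=O(M^N)$ for some $N$ as $M\to\infty$. The log densities of the normal, $t$, logistic, Laplace and skew-normal distributions, and of their finite mixtures, are tempered. Appendix B proves our main result.

\begin{theorem}\label{thm:ls}
Suppose that Assumptions 1 to 7 hold and $\omega_a,\omega_n>0$. Fix any $f$ with $\log f$ tempered, and any four distinct scales $\sigma_u$. There is a Lebesgue null set $\mathcal N\subset\mathbb R^4$, depending only on $f$ and the scales, such that for every $(\mu_u)\notin\mathcal N$ and every $\rho$, the four densities $f_u$, the function $\rho$ and $CACE$ are identifiable in the heteroskedastic model.
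\end{theorem}

The identifiability is global. Competitors need satisfy only Assumption 7, with no condition on their tails, scales or locations. The theorem also applies when a known strictly increasing transformation of $Y$ follows the model, because it identifies the whole outcome distributions.

The next two examples show that its restrictions on the locations and on the number of groups cannot be dropped. The first adapts the exponential tilting in Example 3 of Miao et al.\ (2016).

\begin{example}[The exceptional set is needed]\label{ex:flip}
For any distinct $\sigma_u$, let
\[
f_u=N(-\sigma_u^2/2,\sigma_u^2),\quad \rho(y)=\frac{e^y}{1+e^y};\qquad
\tilde f_u=N(\sigma_u^2/2,\sigma_u^2),\quad \tilde\rho(y)=\frac{1}{1+e^y}.
\]
Since $\tilde f_u(y)=e^yf_u(y)$, we have $\rho f_u=\tilde\rho\tilde f_u$. The observed distributions agree, but the two values of $CACE$ are nonzero and have opposite signs. Thus the one-to-one condition fails for the heteroskedastic normal family, contrary to a remark after Theorem 1 of Chen et al.\ (2014).
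\end{example}

\begin{example}[Four groups are needed]\label{ex:three}
Remove the always-takers from Example \ref{ex:flip}. Every triple of normal distributions close enough to the remaining triple has a competitor whose $CACE$ has the opposite sign; see Appendix C. With three groups, identifiability therefore fails on an open set of parameters.
\end{example}

\subsection{Exponential Families}

Not every exponential family satisfies Assumption 7, so we also return to the model of Chen et al.\ (2014). Write it in minimal form as
\[
f_u(y)=h(y)\exp\{\theta_u^\top T(y)-A(\theta_u)\},
\]
with $\theta_u$ in the interior of the natural parameter space in $\mathbb R^K$. Equation (\ref{eq:comp}) is now read on the common support. Appendix C proves the following result.

\begin{proposition}\label{prop:exp}
Under Assumptions 1 to 6, the competitors of $(\theta_u)$ in this model are exactly the translates $(\theta_u+t)$ for which $A(\theta_u+t)-A(\theta_u)$ does not depend on $u$. If $K=1$, then $CACE$ is always identifiable. If $K=2$ and there are four groups, then almost every $(\theta_u)$ is identifiable for every $\rho$.
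\end{proposition}

\section{Discussion}\label{sec:dis}

Under the ODN mechanism, the outcome distribution need not have a known form. A shape shared across groups is enough, with three groups for a location model and four for a location-scale model. Both numbers are the smallest possible. The proofs use only (\ref{eq:comp}), so they also apply to a categorical shadow variable and to several samples biased by one unknown weight function.

We have not proved Theorem \ref{thm:ls} for tied scales or for log densities that are not tempered, such as the Gumbel. Theorem \ref{thm:loc} has no tail condition. Our results concern identifiability only. Equation (\ref{eq:ident}) suggests an estimator and a specification test for the homoskedastic model. The proof of Theorem \ref{thm:ls} uses the tails of the log ratios and gives no rate of estimation.

\section*{Appendices}

\subsection*{Appendix A: Proof of Theorem \ref{thm:loc}}

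\begin{lemma}\label{lem:jensen}
If $k\ge0$ is bounded and compactly supported with $\int k>0$, then $\int k(x)\ell(y+x)\,dx\to-\infty$ as $|y|\to\infty$.
\end{lemma}

\begin{proof}
Normalize $\int k=1$. By Jensen's inequality, the integral is at most $\log\int k(x)f(y+x)\,dx$. This tends to $-\infty$ because $f$ is integrable.
\end{proof}

Say that $\kappa$ \emph{changes sign at most once} if, for some $x_0$, the function $(x-x_0)\kappa(x)$ is everywhere nonnegative or everywhere nonpositive. For $p,q>0$, define the convolution
\[
\Lambda_{p,q}(x)=(1_{[-p,0]}*1_{[0,q]})(x)=\max\{0,\min(x+p,\ q-x,\ p,\ q)\}.
\]
Part (ii) below is the simplest case of the variation diminishing property (Karlin, 1968).

\begin{lemma}\label{lem:sign}
(i) The function $\kappa=\Lambda_{p,\tilde q}-\Lambda_{\tilde p,q}$ changes sign at most once. It vanishes identically if and only if $(\tilde p,\tilde q)=(p,q)$.

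(ii) Let $\kappa$ be any nonzero, bounded, compactly supported function that changes sign at most once. Then $\int\kappa(x)e^{zx}dx$ has at most one real zero, and such a zero is simple. A zero exists if $\kappa$ takes both signs on sets of positive measure.
\end{lemma}

\begin{proof}
(i) The second claim follows by comparing supports. If $p\ge\tilde p$ and $\tilde q\ge q$, then $\kappa\ge0$. By symmetry, it remains to treat $p>\tilde p$ and $q>\tilde q$. Put $x_0=\tilde q-\tilde p$. For $x\le x_0$,
\[
x+p\ge x+\tilde p,\quad \tilde q-x\ge\tilde p,\quad p\ge\tilde p,\quad \tilde q\ge x+\tilde p,
\]
so $\kappa(x)\ge0$. For $x\ge x_0$,
\[
x+\tilde p\ge\tilde q,\quad q-x\ge\tilde q-x,\quad \tilde p\ge\tilde q-x,\quad q\ge\tilde q,
\]
so $\kappa(x)\le0$.

(ii) The derivative of $\int\kappa(x)e^{z(x-x_0)}dx$ never vanishes for real $z$. If $\kappa$ takes both signs, this integral has infinite limits of opposite signs as $z\to\pm\infty$.
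\end{proof}

\noindent{\it Proof of (a).} If $\mu_u=\mu_k$, then $r_{uk}=0$. If $\mu_u<\mu_k$, then Lemma \ref{lem:jensen} gives
\[
\int_0^Mr_{uk}=\int_{M-\mu_k}^{M-\mu_u}\ell+\text{constant}\to-\infty\qquad(M\to\infty).
\]
If $\mu_u>\mu_k$, the limit is $+\infty$.

\medskip
\noindent{\it Proof of (b).} Shift $f$ so that $\mu_2=0$, and let $(p,q)$ be the true differences. Then $r_{21}(y)=\ell(y)-\ell(y-p)$ and $r_{32}(y)=\ell(y+q)-\ell(y)$. For any positive $(\tilde p,\tilde q)$ and $\kappa$ as in Lemma \ref{lem:sign}(i),
\[
\int_y^{y+\tilde q}r_{21}-\int_{y-\tilde p}^yr_{32}=\frac{d}{dy}\int\kappa(x)\ell(y+x)\,dx .
\]
Hence the true pair solves (\ref{eq:ident}). If a different pair also solves it, then $\kappa$ is nonzero and $\int\kappa(x)\ell(y+x)\,dx$ equals a constant $C$.

By Lemma \ref{lem:jensen}, $\kappa$ must take both signs. By Lemma \ref{lem:sign}, $\int\kappa(x)e^{\lambda x}dx=0$ for some real $\lambda$. The function
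\[
k(x)=e^{-\lambda x}\int_x^\infty\kappa(w)e^{\lambda w}dw
\]
is nonzero, continuously differentiable and compactly supported, and $\kappa=-k'-\lambda k$. It does not change sign, because $\kappa$ changes sign only once. Therefore $L(y)=\int k(x)\ell(y+x)\,dx$ satisfies $L'-\lambda L=C$. Every solution of this equation is monotone. But Lemma \ref{lem:jensen} shows that $L$ has the same infinite limit at both ends of the line, a contradiction.

Any two distinct locations belong to a triple of distinct locations, so all differences are identifiable. After shifting its error density, a competitor thus has $\tilde\mu_u=\mu_u$. By (\ref{eq:comp}), $\log(f/\tilde f)$ has periods $p$ and $q$. If $p/q$ is irrational, this locally integrable function is constant. Then $\tilde f=f$, and $\rho=g_u/f_u$ is identifiable.

\medskip
\noindent{\it Proof of (c).} Take the two locations to be $0$ and $\delta>0$. The periodic function $S(y)=\sum_{j\in\mathbb Z}f(y+j\delta/2)$ is locally integrable and is at least $f(y-\delta/2)$. Hence
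\[
\tilde f(y)\propto f(y)f(y-\delta/2)/S(y)
\]
defines a density that satisfies Assumption 7. Since $\tilde f(y-\delta/2)/\tilde f(y)=f(y-\delta)/f(y)$, the locations $0$ and $\delta/2$ give a competitor with half the true $CACE$. \qed

\subsection*{Appendix B: Proof of Theorem \ref{thm:ls}}
\setcounter{equation}{0}
\renewcommand{\theequation}{B.\arabic{equation}}

The plan is to show that a competitor with different parameters forces $\ell$ to have a formal expansion at infinity. The first few coefficients then confine the locations to a null set. We define the expansion through the poles of a Mellin transform, a standard device (Flajolet et al., 1995), and so need no smoothness.

Put $s_u=1/\sigma_u$ and $m_u=-\mu_u$, and number the groups so that $s_1<s_2<s_3<s_4$. Tildes refer to a competitor. Equation (\ref{eq:comp}) reads
\begin{equation}\label{eq:B}
\ell\{s_u(y+m_u)\}+\log s_u-\tilde\ell\{\tilde s_u(y+\tilde m_u)\}-\log\tilde s_u=v(y).
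\end{equation}
The $f_u$ are distinct, so the pairs $(\tilde s_u,\tilde m_u)$ are distinct. By rescaling $\tilde f$ we may multiply all $\tilde s_u$ by a constant, and by shifting $\tilde f$ we may add a constant to all $\tilde s_u\tilde m_u$. Neither operation changes the $\tilde f_u$. After rescaling, one of the following holds.
\begin{description}
\item[Case 0:] $\tilde s_u=s_u$ for all $u$, and $d_u=s_u(\tilde m_u-m_u)$ is constant in $u$.
\item[Case I:] $\tilde s_u=s_u$ for all $u$, and these $d_u$ are not all equal.
\item[Case II:] $\tilde s_u=1$ for all $u$. Here we put $d_u=\tilde m_u$, and these are distinct.
\item[Case III:] Neither $\tilde s_u$ nor $\tilde s_u/s_u$ is constant in $u$.
\end{description}
We show that, for $m$ outside a null set, Case 0 gives $\tilde f_u=f_u$ and the other cases cannot occur. In Case I we use the equivalent form
\begin{equation}\label{eq:BI}
v\{\sigma_u(x+n_u)\}+\tilde\ell(x+d_u)=\ell(x),\qquad n_u=\mu_u/\sigma_u.
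\end{equation}

\paragraph{Step 1: Case 0.}
Shift $\tilde f$ so that $\tilde m_u=m_u$. Then $\ell-\tilde\ell$ is invariant under the maps $x\mapsto(s_u/s_1)x+s_u(m_u-m_1)$ for $u=2,3$. Their fixed points differ unless $m$ lies in a fixed hyperplane. When they differ, the commutator of the two maps is a nonzero translation. Conjugating it by powers of either map gives arbitrarily small periods of $\ell-\tilde\ell$. Hence $\ell-\tilde\ell$ is constant, and $\tilde f=f$.

\paragraph{Step 2: Mellin transforms.}
We first check that $\tilde\ell$ and $v$ are tempered. Subtracting two equations in (\ref{eq:B}) shows that $\tilde\ell\circ B-\tilde\ell$ is tempered for some increasing affine map $B$ other than the identity. Replacing $B$ by its inverse if necessary, we may assume that its slope is $\lambda\ge1$ and that the intervals $J_j=B^j[x_0,Bx_0)$, $j\ge0$, tile $[x_0,\infty)$ for a large $x_0$. Then
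\[
\int_{J_{j+1}}|\tilde\ell|\le\lambda\int_{J_j}|\tilde\ell|+\lambda\int_{J_j}|\tilde\ell\circ B-\tilde\ell|.
\]
Both $j$ and $\lambda^j$ are $O(\sup J_j)$, so iteration gives a polynomial bound on the right half-line. The left half-line is treated in the same way. Thus $\tilde\ell$ is tempered, and so is $v$ by (\ref{eq:B}).

For tempered $h$ and large $\operatorname{Re}z$, define
\[
\M h(z)=\int_{x_*}^\infty h(x)x^{-z-1}dx,\qquad h^*(z)=z\M h(z),
\]
where $x_*\ge1$ is large. Changing $x_*$ adds an entire function. Let $\phi_z(s)=(s^z-1)/z$, with $\phi_0(s)=\log s$. For $x_*>2|sm|$, a change of variables and the binomial series give, up to an entire function,
\begin{equation}\label{eq:mellin}
\M[h\{s(\cdot+m)\}](z)=\M h(z)+\phi_z(s)h^*(z)+s^z\sum_{k\ge1}\frac{(z+1)\cdots(z+k-1)}{k!}(sm)^kh^*(z+k).
\end{equation}
The product is empty for $k=1$. On any compact subset of $\mathbb C$, all but finitely many terms of the series are holomorphic, and their sum converges uniformly. Put $G=\ell^*+1/z$ and $\tilde G=\tilde\ell^*+1/z$.

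\begin{lemma}\label{lem:landau}
If $G$ extends meromorphically to $\mathbb C$, then it has a largest real pole $\alpha$. Moreover, $\alpha\ge0$ and $G(z)\to-\infty$ as $z\downarrow\alpha$. The same holds for $\tilde G$.
\end{lemma}

\begin{proof}
Let $\chi(x)=\log\{xf(x)\}$, so that $G-z\M\chi$ is entire. Its positive part satisfies $\chi^+(x)\le xf(x)$, so $\M\chi^+$ is holomorphic for $\operatorname{Re}z>0$. Landau's theorem states that the transform of a nonnegative function is singular at its abscissa of convergence, when this is finite (Widder, 1941, Chapter II, Section 5). If the abscissa of $\M\chi^-$ is positive, it is therefore the required pole. Otherwise $\M\chi$ converges for all $z>0$. Jensen's inequality for the density $zx_*^zx^{-z-1}$ on $(x_*,\infty)$ gives
\[
zx_*^z\M\chi(z)\le\log\int_{x_*}^\infty z(x_*/x)^zf(x)\,dx\le\log z,
\]
and the claim holds with $\alpha=0$.
\end{proof}

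\paragraph{Step 3: Continuation and real poles.}
Transform (\ref{eq:BI}) in Case I, and (\ref{eq:B}) in Cases II and III. By (\ref{eq:mellin}), the result has the form
\begin{equation}\label{eq:sys}
\phi_z(\nu_u)X(z)+b_u(z)\tilde X(z)+W(z)=H_u(z),
\end{equation}
where $W$ does not depend on $u$ and the other terms on the left are as follows.
\[
\begin{array}{c|cccc}
\text{Case}&\nu_u&X(z)&b_u(z)&\tilde X(z)\\\hline
\text{I}&\sigma_u&v^*(z)&d_u&\tilde\ell^*(z+1)\\
\text{II}&s_u&G(z)&-d_u&\tilde\ell^*(z+1)\\
\text{III}&s_u&G(z)&-\phi_z(\tilde s_u)&\tilde G(z)
\end{array}
\]
The term $1/z$ in $G$ absorbs the transform of the constant $\log s_u$, and likewise for $\tilde G$. The function $H_u$ is an entire function plus series as in (\ref{eq:mellin}). These have entire coefficients and involve only $X(z+k)$, $\tilde X(z+k)$ and, in Cases II and III, $1/(z+k)$, for $k\ge1$.

For a triple of groups, let $\Delta(z)$ be the determinant with rows $(\phi_z(\nu_u),b_u(z),1)$. We claim that $\Delta\not\equiv0$ for some triple. In Cases I and II, take $\nu_i<\nu_j<\nu_k$ with $d_i,d_j,d_k$ not all equal. Then
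\begin{equation}\label{eq:D1}
\pm\Delta(z)=(d_j-d_i)\int_{\log\nu_j}^{\log\nu_k}e^{zx}dx-(d_k-d_j)\int_{\log\nu_i}^{\log\nu_j}e^{zx}dx,
\end{equation}
which proves the claim. In Case III, if $\tilde s_u$ is strictly increasing in $u$, then for $i<j<k$,
\begin{equation}\label{eq:D2}
\pm\Delta(z)=(s_j\tilde s_j)^z\int(\Lambda_{p,\tilde q}-\Lambda_{\tilde p,q})(x)e^{zx}dx,
\end{equation}
where $p=\log(s_j/s_i)$, $q=\log(s_k/s_j)$, and $\tilde p,\tilde q$ are defined likewise. This is not identically zero for a triple on which $\tilde s_u/s_u$ is not constant. Now suppose that all the determinants vanished identically. Then $\phi_z(\tilde s_u)$ would be a nonconstant affine function of $\phi_z(s_u)$ for each real $z$. So $\tilde s_u$ would be strictly monotone, and hence decreasing. But $(s_2^z-s_1^z)/(s_3^z-s_2^z)\to0$ as $z\to\infty$, whereas the same ratio for decreasing $\tilde s_u$ tends to infinity. This contradiction proves the claim.

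Cramer's rule now extends $X$ and $\tilde X$ meromorphically to $\mathbb C$, one unit to the left at a time. By Lemma \ref{lem:landau}, there is a largest real number $\gamma$ at which one of them has a pole. In Case I we use here that $\tilde X(z)=\tilde G(z+1)-1/(z+1)$. In Cases II and III we have $\gamma\ge0$. Thus each $H_u$ is holomorphic at $\gamma$. Subtracting two equations in (\ref{eq:sys}) with different $b_u(\gamma)$ shows that both $X$ and $\tilde X$ have a pole at $\gamma$.

In Case III it follows that $G$ and $\tilde G$ both tend to $-\infty$ as $z\downarrow\gamma$, while
\[
\{\phi_z(s_u)-\phi_z(s_k)\}G(z)-\{\phi_z(\tilde s_u)-\phi_z(\tilde s_k)\}\tilde G(z)
\]
stays bounded for all $u,k$. Hence $\tilde s_u$ is strictly increasing, and (\ref{eq:D2}) does apply.

By (\ref{eq:D1}), (\ref{eq:D2}) and Lemma \ref{lem:sign}, in each case $\Delta$ has at most one real zero, which is simple. Cramer's rule shows that this zero is $\gamma$ and that the poles at $\gamma$ are simple. At any real $z<\gamma$ we have $\Delta(z)\ne0$, and $H_u$ involves only the points $z+k$. By downward induction, \emph{all real poles of $X$ and $\tilde X$ are simple}.

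\paragraph{Step 4: Formal expansions.}
Let $\psi_p(x)=x^p/p$ for $p\ne0$, and $\psi_0(x)=\log x$. Suppose that $h^*$ is meromorphic with only simple real poles, and has residue $e_p$ at $p$. The real principal parts of $\M h$ are then those obtained termwise from a unique formal series
\[
\text{constant}+\sum_pe_p\psi_p(x),
\]
which we call the \emph{expansion} of $h$. We make no claim that it converges or approximates $h$.

Expansions are linear in $h$. They also respect increasing affine substitutions. Indeed, (\ref{eq:mellin}) applies equally to $h$ and to each term of its expansion, and only finitely many terms affect a given pole. Explicitly,
\begin{equation}\label{eq:psi}
\psi_p\{s(y+m)\}=\psi_p(sy)+s^p\Big\{my^{p-1}+\frac{p-1}2m^2y^{p-2}+\frac{(p-1)(p-2)}6m^3y^{p-3}+\cdots\Big\}.
\end{equation}
The coefficient of $y^p$ in $\psi_p(sy)$ is $\psi_p(s)$, also when $p=0$.

By Step 3, two of $\ell$, $\tilde\ell$ and $v$ have expansions, and by (\ref{eq:B}) so does the third. We may therefore compare coefficients in (\ref{eq:B}) and (\ref{eq:BI}). The largest exponent for $\ell$ is the number $\alpha$ of Lemma \ref{lem:landau}. Let $c_k$ be the coefficient of $\psi_{\alpha-k}$ in the expansion of $\ell$. The lemma gives $c_0<0$, and $c_0<-1$ if $\alpha=0$. To absorb the term $\log s_u$, put $c_k'=c_k+I(\alpha=k)$. The numbers $\alpha$ and $c_k$ \emph{depend only on $f$}.

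\paragraph{Step 5: Cases I and II.}
In Case I, the largest exponents for $v$ and $\tilde\ell$ are $\gamma$ and $\gamma+1$. Let $v_k$ and $\tilde c_k$ be their coefficients of $\psi_{\gamma-k}$ and $\psi_{\gamma+1-k}$, respectively, so that $v_0\ne0$. By (\ref{eq:BI}), $\gamma=\alpha-1$ and $\tilde c_0=c_0$. The coefficient of $x^\gamma$ shows that $v_0\psi_\gamma(\sigma_u)+c_0d_u$ is constant in $u$. Shift $\tilde f$ to make this constant zero. If $\gamma\ne0$, the same coefficient then gives $\tilde c_1=c_1$. The coefficient of $x^{\gamma-1}$ shows that
\[
v_0\sigma_u^\gamma n_u+v_1\psi_{\gamma-1}(\sigma_u)+\tfrac12\gamma c_0d_u^2+\tilde c_1d_u
\]
is constant in $u$. Substitute $d_u=-v_0\psi_\gamma(\sigma_u)/c_0$ and divide by $v_0$. With operations on vectors in $\mathbb R^4$ taken coordinatewise, we obtain
\begin{align*}
\sigma^\gamma n-(c_1/c_0)\psi_\gamma(\sigma)&\in\spn\{1,\psi_{\gamma-1}(\sigma),\sigma^{2\gamma}\}&&\text{if }\gamma\ne0,\\
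n&\in\spn\{1,\sigma^{-1},\log\sigma\}&&\text{if }\gamma=0.
\end{align*}

In Case II, $\gamma=\alpha$. Let $\tilde c_k$ be the coefficient of $\psi_{\alpha+1-k}$ for $\tilde\ell$, so that $\tilde c_0\ne0$. The coefficient of $y^\alpha$ shows that $c_0'\psi_\alpha(s_u)-\tilde c_0d_u$ is constant, and we shift $\tilde f$ to make it zero. The coefficient of $y^{\alpha-1}$ then gives
\[
c_0s^\alpha m+c_1'\psi_{\alpha-1}(s)\in\spn\{1,\psi_\alpha(s),\psi_\alpha(s)^2\}.
\]
In both cases, $m$ lies in an affine hyperplane determined by $f$ and the scales.

\paragraph{Step 6: The equations in Case III.}
Here $\tilde\ell$ also has largest exponent $\alpha$. Put $\tau_u=c_0s_u^\alpha$. By (\ref{eq:psi}), up to terms free of $u$, the coefficient of $y^{\alpha-k}$ in the expansion of $\log f_u$ is $E_k(u)$, where
\begin{align*}
E_0(u)&=c_0'\psi_\alpha(s_u),\\
E_1(u)&=\tau_um_u+c_1'\psi_{\alpha-1}(s_u),\\
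E_2(u)&=\tfrac{\alpha-1}2\tau_um_u^2+c_1s_u^{\alpha-1}m_u+c_2'\psi_{\alpha-2}(s_u),\\
E_3(u)&=\tfrac{(\alpha-1)(\alpha-2)}6\tau_um_u^3+\tfrac{\alpha-2}2c_1s_u^{\alpha-1}m_u^2+c_2s_u^{\alpha-2}m_u+c_3'\psi_{\alpha-3}(s_u).
\end{align*}
Define $\tilde c_k$, $\tilde c_k'$, $\tilde\tau_u$ and $\tilde E_k$ in the same way for the competitor. Then $E_k(u)-\tilde E_k(u)$ is constant in $u$. We call this \emph{condition $k$}.

Condition 0 leaves one free parameter for the scales. If $\alpha>0$, rescale $\tilde f$ so that $\tilde c_0=c_0$. Then $\tilde s_u=(s_u^\alpha+t/c_0)^{1/\alpha}$ for some $t$. If $\alpha=0$, put $t=\tilde c_0-c_0$ and rescale so that $\tilde s_u=s_u^{(1+c_0)/(1+c_0+t)}$. In both situations,
\[
\tilde\tau_u=\tau_u+t,
\]
and $t\ne0$ because we are in Case III. The admissible $t$ form an open set, on which the $\tilde s_u$ are smooth and distinct. The ratios $\pi_u=\tau_u/\tilde\tau_u$ are positive and differ from $1$.

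Let $a_1=\psi_{\alpha-3}(\tilde s_2)-\psi_{\alpha-3}(\tilde s_3)$, and define $a_2,a_3$ by permuting $1,2,3$ cyclically. These are smooth, nowhere zero functions of $t$. Condition 3 implies
\begin{equation}\label{eq:elim}
\sum_{u=1}^3a_u\{E_3(u)-\tilde E_3(u)\}=0,
\end{equation}
and $\tilde c_3'$ cancels from this equation.

\paragraph{Step 7: Case III with $\alpha\ne1$.}
By (\ref{eq:psi}), we can shift $f$ and $\tilde f$ so that $c_1=\tilde c_1=0$. The shift of $f$ translates $m$ by a fixed vector, which preserves null sets. Since $t\ne0$, condition 1 says that, for some number $m_0$,
\[
m_u=m_0+\eta_u,\qquad\tilde m_u=m_0+\pi_u\eta_u.
\]
By translating $y$ in (\ref{eq:B}), we may use conditions 2 and 3 with $(\eta_u,\pi_u\eta_u)$ in place of $(m_u,\tilde m_u)$. Condition 2 gives, for a constant $w$,
\[
\eta_u^2=L_u:=\frac{2\{w+\tilde c_2'\psi_{\alpha-2}(\tilde s_u)-c_2'\psi_{\alpha-2}(s_u)\}}{(\alpha-1)\tau_u(1-\pi_u)}.
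\]
For fixed $t$, the $L_u$ are polynomials of degree one in $(\tilde c_2,w)$. No two are proportional, because the $\tilde s_u$ are distinct. Equation (\ref{eq:elim}) becomes $\sum_{u=1}^3a_u\eta_uQ_u=C(t)$, where $C$ is a fixed smooth function and
\[
Q_u=\tfrac{(\alpha-1)(\alpha-2)}6\tau_u(1-\pi_u^2)L_u+c_2s_u^{\alpha-2}-\tilde c_2\tilde s_u^{\alpha-2}\pi_u .
\]
Each $Q_u$ is a nonzero polynomial: it depends on $w$ if $\alpha\ne2$, and on $\tilde c_2$ if $\alpha=2$. Thus $(t,\tilde c_2,w)$ is a zero of
\[
\Pi=\prod_{\epsilon\in\{-1,1\}^3}\Big\{\sum_{u=1}^3\epsilon_ua_uQ_u\sqrt{L_u}-C(t)\Big\},
\]
which is a polynomial in $(\tilde c_2,w)$ with coefficients smooth in $t$.

For fixed $t$, the $L_u$ are irreducible and pairwise nonproportional. So $1,\sqrt{L_1},\sqrt{L_2},\sqrt{L_3}$ are linearly independent over the field $\mathbb R(\tilde c_2,w)$, and $\Pi$ is a nonzero polynomial. By Fubini's theorem, the set of $(m_0,t,\tilde c_2,w)$ with $\Pi=0$ is null in $\mathbb R^4$.

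Finally, $m_u=m_0+\epsilon_u\sqrt{L_u}$ for some $\epsilon\in\{-1,0,1\}^4$, with $\epsilon_u=0$ when $L_u=0$. For each $\epsilon$, this defines a smooth map into $\mathbb R^4$ on the open set where $L_u>0$ for all $u$ with $\epsilon_u\ne0$. Smooth maps between spaces of equal dimension preserve null sets. Hence $m$ lies in a fixed null set.

\paragraph{Step 8: Case III with $\alpha=1$.}
Here we use both tails. Reflection replaces $\ell(x)$ by $\ell(-x)$ and $m$ by $-m$, and likewise for the competitor. It leaves $\Delta$ unchanged. The reflected expansions thus also have largest exponent $1$, the only real zero of $\Delta$. Mark their coefficients with a superscript minus sign.

Since $\tilde s_u-s_u$ is constant, the reflected condition 0 gives $\tilde c_0^-=c_0^-$. Divide condition 1 by $c_0$, divide its reflected version by $c_0^-$, and add. The terms in $m$ and $\tilde m$ cancel, leaving a linear relation among the vectors $1$, $\log s$ and $\log\tilde s$. These are independent because $\Delta(0)\ne0$. Therefore
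\[
\frac{1+c_1}{c_0}+\frac{1+c_1^-}{c_0^-}=0 .
\]
As $c_0$ and $c_0^-$ are negative, $c_1$ and $c_1^-$ are not both zero. After a reflection that depends only on $f$, we may assume $c_1\ne0$.

Shift $\tilde f$ to make the constant in condition 1 zero. Conditions 1 and 2 then give, for a constant $w$,
\begin{equation}\label{eq:lin}
\tilde m_u=\pi_um_u+B_u(t,\tilde c_1),\qquad
(c_1-\tilde c_1\pi_u)m_u=w-\tilde c_2/\tilde s_u+C_u(t,\tilde c_1),
\end{equation}
where $B_u$ and $C_u$ are fixed smooth functions. The numbers $\pi_u=s_u/(s_u+t/c_0)$ are distinct.

Suppose first that $c_1=\tilde c_1\pi_j$ for some $j$. This $j$ is unique because $c_1\ne0$. Then $\tilde c_1$, $w$ and the three $m_u$ with $u\ne j$ are smooth functions of $(t,\tilde c_2)$. So $m$ is a smooth function of the three variables $(t,\tilde c_2,m_j)$, and lies in a fixed null set.

Otherwise, (\ref{eq:lin}) expresses $m$ as a smooth function of $(t,\tilde c_1,\tilde c_2,w)$. After substitution, (\ref{eq:elim}) is a polynomial equation of degree at most two in $w$. Its coefficient of $w^2$ is
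\[
-\frac12\sum_{u=1}^3a_u\frac{c_1-\tilde c_1\pi_u^2}{(c_1-\tilde c_1\pi_u)^2}.
\]
For every $t$, this rational function of $\tilde c_1$ has a double pole at $c_1/\pi_1$, since $a_1c_1(1-\pi_1)\ne0$. It therefore has finitely many zeros. By Fubini's theorem, the solutions $(t,\tilde c_1,\tilde c_2,w)$ form a null set in $\mathbb R^4$, and so do the corresponding values of $m$.

Steps 1, 5, 7 and 8 give finitely many null sets, each depending only on $f$ and the scales. Outside their union, every competitor satisfies $\tilde f_u=f_u$ for all $u$. Hence the $f_u$, $\rho=g_u/f_u$ and $CACE$ are identifiable. \qed

\subsection*{Appendix C: Proof of Proposition \ref{prop:exp} and verification of Example \ref{ex:three}}

\noindent{\it Proof of Proposition \ref{prop:exp}.} By minimality, (\ref{eq:comp}) holds if and only if there are $t$ and $c$ such that
\[
\tilde\theta_u=\theta_u+t,\qquad A(\theta_u+t)-A(\theta_u)=c\qquad\text{for all }u.\tag{C.1}
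\]
For $t\ne0$, strict convexity gives $t^\top\{\nabla A(\theta+t)-\nabla A(\theta)\}>0$.

If $K=1$ and $t\ne0$, then $A(\theta+t)-A(\theta)$ is strictly monotone in $\theta$. All $\theta_u$ are then equal, and $CACE=0$ for both families.

If $K=2$ and there are four groups, the four equations for $A$ in (C.1) have independent gradients in $(\theta_u)$ when $t\ne0$. Their solutions $((\theta_u),t,c)$ thus form a manifold of dimension $8+2+1-4=7$. Its projection to $\mathbb R^8$ is null. \qed

\medskip
\noindent{\it Verification of Example \ref{ex:three}.} Take $T(y)=(y,y^2)^\top$. At the parameters of Example \ref{ex:flip}, (C.1) holds with $t=(1,0)^\top$ and $c=0$. The Jacobian of the three equations with respect to $(t,c)$ has rows
\[
(\tilde\mu_u,\ \tilde\mu_u^2+2\tilde\mu_u,\ -1),\qquad\tilde\mu_u=\sigma_u^2/2.
\]
It is nonsingular because the $\tilde\mu_u$ are distinct. By the implicit function theorem, every nearby $(\theta_u)$ has a competitor with $t$ near $(1,0)^\top$. By continuity, the two values of $CACE$ still have opposite signs. \qed

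\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item J. D. Angrist, G. W. Imbens, and D. B. Rubin. Identification of causal effects using instrumental variables. \emph{Journal of the American Statistical Association}, 91:444--455, 1996.
\item K. Beppu and K. Morikawa. Verifiable identification condition for nonignorable nonresponse data with categorical instrumental variables. arXiv:2304.02270, 2023.
\item H. Chen, P. Ding, Z. Geng, and X. H. Zhou. Semiparametric inference of the complier average causal effect with nonignorable missing outcomes. arXiv:1409.0895, 2014.
\item H. Chen, Z. Geng, and X. H. Zhou. Identifiability and estimation of causal effects in randomized trials with noncompliance and completely nonignorable missing data. \emph{Biometrics}, 65:675--682, 2009.
\item H. Chen, D. Simchi-Levi, and R. Xiong. AI-generated measurements for identification and inference with missing data: a weak shadow variable approach. arXiv:2602.16061, 2026.
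\item X. D'Haultf\oe uille. A new instrumental method for dealing with endogenous selection. \emph{Journal of Econometrics}, 154:1--15, 2010.
\item P. Flajolet, X. Gourdon, and P. Dumas. Mellin transforms and asymptotics: harmonic sums. \emph{Theoretical Computer Science}, 144:3--58, 1995.
\item C. E. Frangakis and D. B. Rubin. Addressing complications of intention-to-treat analysis in the combined presence of all-or-none treatment-noncompliance and subsequent missing outcomes. \emph{Biometrika}, 86:365--379, 1999.
\item A. Guo, J. Zhao, and R. Nabi. Sufficient identification conditions and semiparametric estimation under missing not at random mechanisms. arXiv:2306.06443, 2023.
\item S. Karlin. \emph{Total Positivity}. Stanford University Press, 1968.
\item P. Li, J. Qin, and Y. Liu. Instability of inverse probability weighting methods and a remedy for nonignorable missing data. \emph{Biometrics}, 79, 2023. arXiv:2507.17137.
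\item W. Li, W. Miao, and E. Tchetgen Tchetgen. Nonparametric inference about mean functionals of nonignorable nonresponse data without identifying the joint distribution. \emph{Journal of the Royal Statistical Society, Series B}, 85, 2023. arXiv:2110.05776.
\item W. Miao, P. Ding, and Z. Geng. Identifiability of normal and normal mixture models with nonignorable missing data. \emph{Journal of the American Statistical Association}, 111:1673--1683, 2016.
\item G. Tang, R. J. A. Little, and T. E. Raghunathan. Analysis of multivariate missing data with nonignorable nonresponse. \emph{Biometrika}, 90:747--764, 2003.
\item D. V. Widder. \emph{The Laplace Transform}. Princeton University Press, 1941.
\item S. Zuo, P. Ding, and F. Yang. Identifiability of the instrumental variable model with the treatment and outcome missing not at random. arXiv:2412.08567, 2024.
\end{list}

\end{document}
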